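\documentclass[12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\AC}{\mathtt{AC}}
\newcommand{\ACWO}{\mathtt{AC}_{\mathtt{WO}}}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\NDS}{\mathtt{NDS}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{rng}}

\title{Hume's Principle and the Well-Foundedness of the Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given the axiom of choice, Hume's Principle has a standard model on every infinite set. Shapiro asked in 2003 whether choice is needed for this (\cite{Sha03}), and Roberts and Shapiro have since made the dependence on choice into an objection to the stability criterion for abstraction principles (\cite{RS23}). We determine exactly how much choice is needed. Over $\ZF$, the following are equivalent: (i) Hume's Principle is satisfiable on every infinite set, (ii) it is satisfiable on all sufficiently large sets, and (iii) choice holds for well-ordered families and there is no infinite decreasing sequence of cardinals. The proof goes through a structure theorem which decomposes every set into prime pieces. Applying the equivalence to a recent model of the Partition Principle (\cite{Ope26}), we conclude that these statements are strictly weaker than the axiom of choice.
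\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the amount of choice that is needed to guarantee models of Hume's Principle. Writing $X\approx Y$ for the existence of a bijection between $X$ and $Y$, the principle is
\begin{equation}\label{eq:HP}
\forall\, X,Y\; (\#X=\#Y \leftrightarrow X\approx Y),
\end{equation}
where $\#$ takes concepts to objects. It is the basis of the neo-Fregean account of arithmetic (\cite{Wri83}, \cite{HW01}). Say that it is \emph{satisfiable on} a set $M$ if some function $\#:\Pow(M)\to M$ makes it true when the second-order variables range over all relations on $M$. Let $C(M)=\Pow(M)/{\approx}$ be the set of cardinalities of subsets of $M$, and write $X\leq Y$ when $X$ injects into $Y$. Then Hume's Principle is satisfiable on $M$ just in case
\begin{equation}\label{eq:count}
C(M)\leq M.
\end{equation}
Boolos observed that (\ref{eq:count}) holds for every infinite well-orderable $M$, since there are at most $\aleph_\alpha$ cardinals up to $\aleph_\alpha$ (see \cite{Sha03}, and cf.\ \cite{Boo87}). So the axiom of choice $\AC$ implies that it holds for every infinite set.

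This observation carries philosophical weight. Some principles of the same form as (\ref{eq:HP}) are inconsistent, and others are consistent but mutually incompatible. A common response to this Bad Company problem is to admit only the \emph{stable} principles, those satisfiable on all sufficiently large domains (cf.\ \cite{Wei03}, \cite{Coo12}). In the case of Hume's Principle, stability is the statement
\begin{equation}\label{eq:stable}
\exists\, Z\;\forall\, M\;(Z\leq M\rightarrow C(M)\leq M),
\end{equation}
and Boolos' observation is the usual reason for believing it.

In 2003 Shapiro asked whether the use of choice in Boolos' observation is necessary (\cite{Sha03}; see also Friedman's reply \cite{Fri03}). Some choice is plainly needed, since Hume's Principle has no model on a Dedekind-finite set. Roberts and Shapiro \cite{RS23} later argued that even the appeal to stability requires strong assumptions of this kind, which the neo-Fregean should reject. But to our knowledge the exact strength of Boolos' observation and of (\ref{eq:stable}) has not been determined, nor has it been decided whether they imply $\AC$.

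We answer these questions in terms of two classical consequences of $\AC$:
\begin{enumerate}
\item[] $\ACWO$: every family of nonempty sets indexed by an ordinal has a choice function.
\item[] $\NDS$: there is no sequence $(X_n)_{n<\omega}$ with $X_{n+1}\leq X_n$ and $X_n\not\leq X_{n+1}$ for all $n$.
\end{enumerate}
For the first see \cite{Jec73} Chapter~8, and for the second see \cite{HT16}. By a \emph{well-ordered union} we mean the union of a family indexed by an ordinal. Call a nonempty set $P$ \emph{prime} if, whenever $P$ is a well-ordered union of subsets, one of these is equinumerous with $P$. Under $\AC$ the primes are just the singletons. Our main result is:

\begin{thm}\label{thm:main}
($\ZF$) The following are equivalent:
\begin{enumerate}
\item Hume's Principle is satisfiable on every infinite set.
\item Hume's Principle is stable.
\item $\ACWO$ and $\NDS$ both hold.
\item $\ACWO$ holds, every set is a well-ordered union of pairwise disjoint primes, and every sequence $(P_n)_{n<\omega}$ of primes has $P_m\leq P_n$ for some $m<n$.
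\end{enumerate}
\end{thm}

\noindent In particular, the retreat from all infinite domains to all sufficiently large ones saves nothing: a single infinite set without a model of Hume's Principle yields such sets above any given set. The last condition is easy to check in a given model, and from it we obtain:

\begin{thm}\label{thm:indep}
If $\ZF$ is consistent, then so is $\ZF+\neg\AC$ together with the statement that Hume's Principle is satisfiable on every infinite set.
\end{thm}

The proof of Theorem~\ref{thm:main} uses only textbook facts. Theorem~\ref{thm:indep} also uses the model constructed in the recent preprint \cite{Ope26}, and all of the forcing involved belongs to that work.

The main difficulty in Theorem~\ref{thm:main} is the passage from 2 to 4. Any well-orderable collection of cardinalities can be supplied with numbers by adding a large ordinal to the domain. So a count of cardinalities on large domains detects only coarse differences between sets, namely those which survive multiplication by ordinals. It does not directly exclude, for example, a decreasing sequence in which each set is half the size of its predecessor. We exclude such sequences by adapting the comparison arguments of the dimension theory of operator algebras (\cite{Loo55}, \cite{GW05}). These arguments use Zorn's lemma, and we make them available by working with sets that are ordinal definable from a suitable parameter.

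Here is the plan. We fix notation in \S\ref{sec:background}, and in \S\ref{sec:counting} we extract three consequences of stability by counting. The dimension-theoretic argument occupies \S\ref{sec:least}, and Theorem~\ref{thm:main} is proven in \S\ref{sec:equiv}. In \S\ref{sec:examples} we apply it to particular models and prove Theorem~\ref{thm:indep}. In \S\ref{sec:other} we consider abstraction principles other than Hume's, and \S\ref{sec:conclusions} records what remains open.

\section{Background Set Theory}\label{sec:background}

We work in $\ZF$ and use the Cantor--Bernstein theorem freely. A \emph{copy} of $X$ is a set equinumerous with $X$, and $\sqcup$ denotes disjoint union. An \emph{aleph} is an infinite initial ordinal. A \emph{fixed point} is an ordinal $\lambda$ with $\aleph_\lambda=\lambda$, so that there are $\lambda$ alephs below it. The fixed points form a closed unbounded class. The Hartogs number $\aleph(X)$ is the least ordinal which does not inject into $X$.

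\begin{lem}\label{lem:hartogs}
If $\nu\geq\aleph(T)$ is an aleph, then every well-orderable subset of $\nu\times T$ has cardinality at most $\nu$.
\end{lem}
\begin{proof}
The projection of such a subset to $T$ is well-orderable, so it injects into $\nu$. Hence the subset injects into $\nu\times\nu\approx\nu$.
\end{proof}

The principle $\ACWO$ implies the principle $\DC$ of dependent choices (\cite{Jec73} Chapter~8), and so it implies that every infinite set contains a copy of $\omega$. It also lets us choose well-orderings or injections for all members of a well-ordered family at once. Thus under $\ACWO$ a well-ordered union of well-orderable sets is well-orderable, and inequalities $X_i\leq Y_i$ indexed by an ordinal can be summed. Further:
\begin{equation}\label{eq:largest}
\text{under $\ACWO$, for every infinite $X$ there is a largest aleph $\mu$ with $\mu\leq X$.}
\end{equation}
To see this, choose a copy in $X$ of each aleph below $\aleph(X)$, and let $\mu$ be the cardinality of their union.

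The coarse comparison of sets mentioned in \S\ref{sec:intro} is the transitive relation
\begin{equation}\label{eq:coarse}
X\lesssim Y \iff X\leq\theta\times Y \text{ for some ordinal }\theta.
\end{equation}
If $X\lesssim Y$, then $X$ is a well-ordered union of disjoint sets each of which injects into $Y$. Under $\ACWO$, if each member of a well-ordered family is $\lesssim Y$, then so is its union.

Finally, a partial order is a \emph{well partial order} if every sequence $(a_n)_{n<\omega}$ in it has $a_m\leq a_n$ for some $m<n$. We use the following standard facts, whose usual proofs need only $\DC$ (cf.\ \cite{Hig52}). A well partial order is well-founded and has only finite antichains, and its product with an ordinal is again a well partial order. Each of its upward closed subsets is generated by its finitely many minimal elements, and hence there is no strictly increasing $\omega$-sequence of upward closed subsets.

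\section{Counting Cardinalities on Large Domains}\label{sec:counting}

Throughout this section we assume that Hume's Principle is stable, and we fix $Z$ as in (\ref{eq:stable}). Enlarging $Z$, we may suppose that $\omega\leq Z$.

The first argument rests on the known fact that a failure of $\ACWO$ produces sets whose Hartogs numbers are limit cardinals. This goes back to an argument of Pincus (see \cite{Pel78}, \cite{Rya24}). Its application to stability is in the spirit of \cite{RS23}, and we claim no priority for this step.

\begin{prop}\label{prop:acwo}
$\ACWO$ holds.
\end{prop}
\begin{proof}
Otherwise, let $\delta$ be least such that some family $(A_i)_{i<\delta}$ of nonempty sets has no choice function. Then $\delta$ is a limit ordinal, and $\Pi_\alpha=\prod_{i<\alpha}A_i$ is nonempty for $\alpha<\delta$. Let $T=Z\sqcup\bigcup_{\alpha<\delta}\Pi_\alpha$. Take a strictly increasing sequence $(\lambda_\alpha)_{\alpha<\delta}$ of fixed points above $\aleph(T)$, with supremum $\lambda$, and put
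\[
M=(\lambda_0\times Z)\cup\bigcup_{\alpha<\delta}(\lambda_\alpha\times\Pi_\alpha).
\]
Every aleph below the fixed point $\lambda$ injects into $M$, so $\lambda\leq C(M)\leq M$. Let $W\subseteq M$ be a copy of $\lambda$, and fix a well-ordering of it. If $W$ met $\lambda_\alpha\times\Pi_\alpha$ for unboundedly many $\alpha<\delta$, we could define a choice function by sending $i$ to $f(i)$, where $(\xi,f)$ is the first member of $W$ with $f\in\bigcup_{\alpha>i}\Pi_\alpha$. So $W\subseteq\lambda_\alpha\times T$ for some $\alpha<\delta$, contrary to Lemma~\ref{lem:hartogs}.
\end{proof}

The second argument borrows the use of Hartogs numbers from Tarski's proof that the law $X\times X\approx X$ for infinite $X$ implies $\AC$ (\cite{Tar24}).

\begin{prop}\label{prop:wo}
$C(X)$ is well-orderable for every set $X$.
\end{prop}
\begin{proof}
Enlarging $X$, we may assume $Z\leq X$. Let $\theta=\aleph(X)$, let $(\kappa_\xi)_{\xi<\theta}$ be distinct alephs above $\theta$, and let $\kappa$ be their supremum. By stability there is an operator $\#$ satisfying Hume's Principle on $X\sqcup\kappa$.

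Let $Y\subseteq X$. The largest aleph injecting into $Y\sqcup\kappa_\xi$ is $\kappa_\xi$. So the objects $\#(Y\sqcup\kappa_\xi)$ for $\xi<\theta$ are distinct, and they cannot all lie in $X$. Let $n(Y)$ be the least of those which lie in $\kappa$. The pair of ordinals $(n(Y),\aleph(Y))$ depends only on the cardinality of $Y$, and it suffices to show that it determines this cardinality.

Suppose then that $n(Y)=n(Y')$ and $\aleph(Y)=\aleph(Y')$. If either set is finite, the second equation gives $Y\approx Y'$. Otherwise, by (\ref{eq:largest}), they have the same largest aleph $\mu$. The first equation gives $Y\sqcup\kappa_\xi\approx Y'\sqcup\kappa_\eta$ for some $\xi,\eta$. So $Y$ is the union of a set which injects into $Y'$ and a well-orderable set, whence $Y\leq Y'\sqcup\mu$. Since $\mu\leq Y'$, we have $Y'\sqcup\mu\approx Y'$. Thus $Y\leq Y'$, and symmetrically $Y'\leq Y$.
\end{proof}

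\begin{prop}\label{prop:coarsewf}
There is no sequence $(X_n)_{n<\omega}$ with $X_{n+1}\lesssim X_n$ and $X_n\not\lesssim X_{n+1}$ for all $n$.
\end{prop}
\begin{proof}
Suppose there is. We may take $Z$ and the $X_n$ to be pairwise disjoint. Let $T$ be their union, let $\theta=\aleph(T)$, let $\lambda>\theta$ be a fixed point of cofinality $\omega$, and put $M=\lambda\times T$. By stability, Proposition~\ref{prop:wo} and Lemma~\ref{lem:hartogs}, we have $C(M)\leq\lambda$.

Let $\Sigma$ be the set of strictly increasing $\omega$-sequences of alephs lying strictly between $\theta$ and $\lambda$. For $s\in\Sigma$ put
\[
Y_s=\bigcup_{m<\omega}(s_m\times X_m)\subseteq M.
\]
We claim that $s_n$ is the least ordinal $\nu$ for which one can write
\begin{equation}\label{eq:cover}
Y_s=Y'\cup Y'',\qquad Y'\leq\nu\times T,\qquad Y''\lesssim X_{n+1}.
\end{equation}
For $\nu=s_n$, let $Y'$ consist of the terms with $m\leq n$ and $Y''$ of the rest. Now suppose that (\ref{eq:cover}) holds with $\nu<s_n$. By Lemma~\ref{lem:hartogs}, well-orderable subsets of $Y'$ have cardinality at most $\max(|\nu|,\theta)<s_n$. So for every $x\in X_n$ there is a least $\xi<s_n$ with $(\xi,x)\in Y''$. This gives $X_n\leq Y''\lesssim X_{n+1}$, a contradiction, and the claim is proven.

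By the claim, the cardinality of $Y_s$ determines $s$. So $\Sigma\leq C(M)\leq\lambda$, and we can list $\Sigma$ as $(s^\alpha)_{\alpha<\lambda}$. Let $(\lambda_n)_{n<\omega}$ be cofinal in $\lambda$. Recursively, let $s_n$ be the least aleph which exceeds $\theta$ and all earlier $s_m$ and is not in $\{s^\alpha_n:\alpha<\lambda_n\}$. Fewer than $\lambda$ alephs are excluded at each step, so $s_n<\lambda$. Then $s\in\Sigma$ differs from every $s^\alpha$, a contradiction.
\end{proof}

\section{The Least Large Set}\label{sec:least}

We now build the bridge from the coarse relation $\lesssim$ to the relation $\leq$. Stability is not assumed in this section. Given a set $Y$, call a subset $P\subseteq Y$ \emph{large} if $Y\lesssim P$, and \emph{small} otherwise. A subset which injects into a small set is small.

\begin{prop}\label{prop:least}
Assume $\ACWO$. Suppose that $C(Y)$ is well-orderable and that $Y$ is not a well-ordered union of small subsets. Then there is a large $Q$ such that $Q\leq P$ for every large $P$.
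\end{prop}

We assume the hypotheses of this proposition for the rest of the section. They imply that $Y\neq\emptyset$, and that
\begin{equation}\label{eq:ideal}
\text{a well-ordered union of small sets is small.}
\end{equation}
Indeed, if $Y\lesssim\bigcup_i N_i$, then $Y$ is a well-ordered union of sets each of which injects into some $N_i$, and so not all the $N_i$ are small.

Since $C(Y)$ is well-orderable, $\ACWO$ provides large sets $P_i$ and injections
\begin{equation}\label{eq:reps}
g_i:Y\to\theta_i\times P_i\qquad(i<\delta),
\end{equation}
where $\delta$ and the $\theta_i$ are ordinals, such that every large set is equinumerous with some $P_i$. Let $z$ be the pair consisting of $Y$ and the sequence $(P_i,g_i)_{i<\delta}$. In this section, \emph{definable} means ordinal definable from the single parameter $z$. The class of definable sets has a well-ordering which is defined from $z$ (cf.\ \cite{Jec03} Chapter~13), and ``first'' refers to this well-ordering. A transfinite recursion which starts from definable data and always takes the first suitable definable set therefore produces a definable sequence. Members of definable sets need not be definable.

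Write $A\sqsubseteq B$ if there is a definable injection from $A$ to $B$. If $\mu\leq\mu'$ are infinite ordinals, then $(\mu+1)\times(\mu'+1)\sqsubseteq\mu'$, since there is a constructible injection.

Say that $x$ and $y$ are \emph{linked} if $f(x)=y$ for some definable injective function $f$. This is an equivalence relation on the universe. Let $[R]$ be the class of all things linked to some member of $R$. For definable $A,B,R$, the set $A\cap[R]$ is definable, and every definable injection $A\to B$ maps $A\cap[R]$ into $B\cap[R]$. Since $(\xi,a)$ is linked to $a$ for each ordinal $\xi$, we also have $(\nu\times A)\cap[R]=\nu\times(A\cap[R])$ for each ordinal $\nu$.

The classes $[R]$ play the role of central projections, and the next lemma is the familiar division with remainder from dimension theory.

\begin{lem}\label{lem:division}
Suppose that $A$ and $R\neq\emptyset$ are definable, $\nu$ is an ordinal, and $\nu\times R\sqsubseteq A$. Then there are an ordinal $\mu\geq\nu$ and a nonempty definable $R'\subseteq R$ such that
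\[
\mu\times R'\;\sqsubseteq\; A\cap[R']\;\sqsubseteq\;(\mu+1)\times R'.
\]
\end{lem}
\begin{proof}
We are given a definable $\nu$-sequence of injections $R\to A$ with disjoint ranges. Extend it by repeatedly appending the first definable injection of $R$ into the unused part of $A$. Since $R\neq\emptyset$, this stops at some length $\mu\geq\nu$. We obtain a definable injection $e:\mu\times R\to A$ such that $R\not\sqsubseteq T$, where $T=A\setminus\rng(e)$.

Next take a definable partial injection $h$ from $R$ to $T$ with no proper definable extension of the same kind. One is obtained by starting from $\emptyset$, passing to the first proper extension at successor stages, and taking unions at limits. Then $R_1=R\setminus\dom(h)$ is nonempty. Moreover $T\cap[R_1]\subseteq\rng(h)$. For otherwise some definable injection $f$ sends a point of $R_1$ into $T\setminus\rng(h)$, and we could extend $h$ by the restriction of $f$ to the set of all such points.

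Put $R'=R\cap[R_1]$, so that $[R']=[R_1]$. The set $A\cap[R']$ is the disjoint union of $e[\mu\times R']$ and $T\cap[R']$, and $h^{-1}$ injects the latter into $R'$. Both inequalities follow.
\end{proof}

With this we can prove Proposition~\ref{prop:least} up to a factor of $\omega$.

\begin{lem}\label{lem:omega}
There is a large $Q$ such that $Q\leq\omega\times P$ for every large $P$.
\end{lem}
\begin{proof}
The definable small subsets of $Y$ form a well-orderable family, so their union is small by (\ref{eq:ideal}). Let $Y^\circ$ be its complement in $Y$. Then $Y^\circ$ is definable and nonempty, and each of its nonempty definable subsets is large.

For nonempty definable $R\subseteq Y^\circ$, let $c(R)$ be the least ordinal $\nu$ such that $\nu\times S\sqsubseteq R$ holds for no nonempty definable $S$. This exists and is at most $\aleph(R)$. Choose a nonempty definable $Q\subseteq Y^\circ$ with $c(Q)$ least. Then $Q$ is large. Since $c$ is monotone under inclusion, $c(R)=c(Q)$ for every nonempty definable $R\subseteq Q$.

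Fix $i<\delta$ and put $P=P_i$. It suffices to show that $Q\sqsubseteq\omega\times P$. Call a definable $D\subseteq Q$ \emph{good} if $Q\cap[D]\sqsubseteq\omega\times P$, and in that case let $f_D$ be the first definable injection witnessing this. Let $G$ be the union of the sets $Q\cap[D]$ for good $D$. Send $q\in G$ to $f_D(q)$, where $D$ is the first good set with $q\in[D]$. Two points with the same image are linked, so they use the same $D$, and so they are equal. Thus $G\sqsubseteq\omega\times P$, and it remains to show that $G=Q$.

Suppose not. For some $\xi$, the definable set $R=(Q\setminus G)\cap g_i^{-1}[\{\xi\}\times P]$ is nonempty. We have $R\sqsubseteq P$, and no nonempty subset of $R$ is good. By Lemma~\ref{lem:division} with $\nu=1$, there are $\mu$ and a nonempty definable $R'\subseteq R$ with
\begin{equation}\label{eq:first}
\mu\times R'\sqsubseteq Q\cap[R']\sqsubseteq(\mu+1)\times R'.
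\end{equation}
As $R'$ is not good, $\mu$ is infinite. By (\ref{eq:first}) we have $\mu<c(Q)=c(R')$, so $\mu\times S\sqsubseteq R'$ for some nonempty definable $S$. Replacing $S$ by the image of $\{0\}\times S$, we may assume $S\subseteq R'$. A second application of Lemma~\ref{lem:division} gives $\mu'\geq\mu$ and a nonempty definable $S'\subseteq S$ with
\begin{equation}\label{eq:second}
\mu'\times S'\sqsubseteq R'\cap[S']\sqsubseteq(\mu'+1)\times S'.
\end{equation}
Since $[S']\subseteq[R']$, we can restrict (\ref{eq:first}) to $[S']$ and then use (\ref{eq:second}):
\begin{align*}
Q\cap[S']&\sqsubseteq(\mu+1)\times(R'\cap[S'])\sqsubseteq(\mu+1)\times(\mu'+1)\times S'\\
&\sqsubseteq\mu'\times S'\sqsubseteq R'\sqsubseteq P.
\end{align*}
So $S'$ is a nonempty good subset of $R$, a contradiction.
\end{proof}

It remains to remove the factor $\omega$. From here on, sets and injections need not be definable.

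\begin{proof}[Proof of Proposition~\ref{prop:least}]
There are three cases.

Case I: every large set contains a copy of $\omega\times R$ for some large $R$. Let $Q$ be as in Lemma~\ref{lem:omega}. Given a large $P$, take a large $R$ with $\omega\times R\leq P$. Then $Q\leq\omega\times R\leq P$.

Case II: some large $Q_0$ does not have two disjoint equinumerous large subsets. For $i<\delta$ and distinct $\xi,\eta<\theta_i$, let
\[
N_{i\xi\eta}=\{q\in Q_0:\text{ for some $p$, }g_i(q)=(\xi,p)\text{ and }(\eta,p)\in g_i[Q_0]\}.
\]
The sets $N_{i\xi\eta}$ and $N_{i\eta\xi}$ are disjoint and equinumerous, so they are small. Remove all these sets from $Q_0$. By (\ref{eq:ideal}), the remaining set $Q$ is large. The second coordinate of each $g_i$ is injective on $Q$, so $Q\leq P_i$ for all $i$.

Case III: neither of the above holds. We show that this is impossible. Fix a large $Q_0$ such that
\begin{equation}\label{eq:finite}
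\omega\times R\not\leq Q_0\quad\text{for every large }R.
\end{equation}
Every large set has two disjoint equinumerous large subsets, and hence has four. So by $\DC$ we can choose, for each $n<\omega$, three pairwise disjoint and equinumerous large sets
\[
A_n,\;B_n,\;Q_{n+1}\subseteq Q_n.
\]
For $s\subseteq\omega$ let $A(s)=\bigcup_{n\in s}A_n$. Suppose $s\neq t$, and let $n$ be the least number on which they differ, say $n\in s\setminus t$. The set $B_{n+1}$ and the sets $A_m$ for $m>n$ are pairwise disjoint subsets of $Q_{n+1}\approx A_n$. Hence $A(t)\sqcup B_{n+1}\leq A(s)$. If $A(s)\approx A(t)$, there would be an injection $f:A(t)\sqcup B_{n+1}\to A(t)$. Then $(k,b)\mapsto f^{k+1}(b)$ would inject $\omega\times B_{n+1}$ into $Q_0$, contrary to (\ref{eq:finite}). So the sets $A(s)$ have distinct cardinalities, and $\Pow(\omega)\leq C(Y)$. It follows that $\Pow(\omega)$, and with it the set ${}^\omega\omega$ of sequences of natural numbers, is well-orderable.

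Now take $Q$ from Lemma~\ref{lem:omega}, and for each $n$ choose an injection
\[
q\mapsto(k_n(q),a_n(q))
\]
from $Q$ to $\omega\times A_n$. The fibers of the map $q\mapsto(k_n(q))_{n<\omega}$ form a well-orderable partition of $Q$. By (\ref{eq:ideal}), one of the fibers $R$ is large. Each $a_n$ is injective on $R$, and the $A_n$ are disjoint. So $(n,r)\mapsto a_n(r)$ injects $\omega\times R$ into $Q_0$, contrary to (\ref{eq:finite}).
\end{proof}

\section{Primes and the Main Equivalence}\label{sec:equiv}

In this section we prove Theorem~\ref{thm:main}. Call a set \emph{decomposable} if it is a well-ordered union of pairwise disjoint primes. The empty set is decomposable, and under $\ACWO$ so is any well-ordered union of disjoint decomposable sets. Copies of primes are prime, and we need two further properties.

\begin{lem}\label{lem:prime}
Let $P$ be prime and let $(Y_i)$ be a well-ordered family.
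\begin{enumerate}
\item[(i)] If $P\leq\bigcup_iY_i$, then $P\leq Y_i$ for some $i$. In particular, $P\lesssim Y$ implies $P\leq Y$.
\item[(ii)] If $P\not\leq Y_i$ for all $i$, then $P\setminus\bigcup_iY_i\approx P$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), write $P$ as the union of the preimages of the $Y_i$ under an injection. For (ii), write $P$ as the union of $P\setminus\bigcup_iY_i$ and the sets $P\cap Y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition 1 implies condition 2, with $Z=\omega$. We show that each of 2 and 3 implies 4, and then that 4 implies both 1 and 3.

First assume either 2 or 3. Then $\ACWO$ holds, in the first case by Proposition~\ref{prop:acwo}. Suppose that $(P_n)_{n<\omega}$ is a sequence of primes with $P_m\not\leq P_n$ whenever $m<n$, and let $X_m=\bigsqcup_{n\geq m}P_n$. Then $X_{m+1}\leq X_m$. By Lemma~\ref{lem:prime}(i) we have $P_m\not\lesssim X_{m+1}$, and so $X_m\not\lesssim X_{m+1}$. This contradicts Proposition~\ref{prop:coarsewf} under 2, and $\NDS$ under 3. To obtain 4, it remains to show that every set is decomposable. So suppose that $X$ is not.

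Under 3, we can use $\DC$ to find a non-decomposable $Y\subseteq X$ all of whose subsets of strictly smaller cardinality are decomposable. Since $Y$ is neither empty nor prime, it is a well-ordered union of such subsets. Removing from each the earlier ones makes them disjoint, so $Y$ is decomposable, a contradiction.

Under 2, we use $\DC$ and Proposition~\ref{prop:coarsewf} to find a $Y$ which is $\lesssim$-minimal among the non-decomposable subsets of $X$. In the terminology of \S\ref{sec:least}, every small subset of $Y$ is then decomposable. So $Y$ is not a well-ordered union of small subsets, as these could be made disjoint. By Proposition~\ref{prop:wo}, $C(Y)$ is well-orderable. Thus Proposition~\ref{prop:least} gives a large $Q\subseteq Y$ which injects into every large set. This $Q$ is prime: if it is a well-ordered union of subsets, then one of them is large by (\ref{eq:ideal}), and hence is equinumerous with $Q$. Since $Y\lesssim Q$, the set $Y$ is a well-ordered union of disjoint sets which inject into $Q$. Each of these is either small or a copy of $Q$, and so is decomposable. Hence $Y$ is decomposable, again a contradiction.

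Now assume 4. Let $X$ be infinite, and let $\mu$ be the largest aleph with $\mu\leq X$. Order $C(X)$ by injectability, and let $J\subseteq C(X)$ be the set of cardinalities of prime subsets of $X$. By 4, $J$ is a well partial order. The members of $J$ of any one rank form an antichain, so $J$ is a well-ordered union of finite sets, and is therefore well-orderable. Choose a representative $P_j\subseteq X$ for each $j\in J$. The sets
\[
P_j\setminus\bigcup\{P_k:j\not\leq k\}\qquad(j\in J)
\]
are nonempty by Lemma~\ref{lem:prime}(ii). They are pairwise disjoint, since for $j\neq k$ either $j\not\leq k$ or $k\not\leq j$. Choosing a point from each gives $J\leq X$, and so $J\leq\mu$.

For $Y\subseteq X$, define
\begin{equation}\label{eq:U}
U(Y)=\{(j,\nu)\in J\times(\mu+1):\nu\times P_j\not\leq Y\}.
\end{equation}
This is an upward closed subset of the well partial order $J\times(\mu+1)$. We claim that for $Y,Y'\subseteq X$,
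\begin{equation}\label{eq:invariant}
Y\leq Y'\iff U(Y')\subseteq U(Y).
\end{equation}
The direction from left to right is immediate. For the converse, decompose $Y$ into disjoint primes, and let $\nu_j$ be the number of pieces of cardinality $j$. By $\ACWO$ we have $\nu_j\leq\mu$ and $Y\approx\bigsqcup_{j\in J}\nu_j\times P_j$. The pair $(j,\nu_j)$ is not in $U(Y)$, so it is not in $U(Y')$. We can thus choose injections $e_j:\nu_j\times P_j\to Y'$. Their ranges may overlap, and we trim them as follows. For $j\in J$ and $\xi<\nu_j$, let
\[
F_{j\xi}=e_j[\{\xi\}\times P_j]\setminus\bigcup\{\rng(e_k):j\not\leq k\}.
\]
If $j\not\leq k$, then $P_j\not\leq\rng(e_k)$ by Lemma~\ref{lem:prime}(i). So $F_{j\xi}\approx P_j$ by Lemma~\ref{lem:prime}(ii). The sets $F_{j\xi}$ are pairwise disjoint: for a fixed $j$ because $e_j$ is injective, and for $j\neq k$ because $j\not\leq k$ or $k\not\leq j$. By $\ACWO$ their union is a copy of $Y$ inside $Y'$. This proves (\ref{eq:invariant}).

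By (\ref{eq:invariant}), we can inject $C(X)$ into the set of finite subsets of $J\times(\mu+1)$, by sending the cardinality of $Y$ to the set of minimal elements of $U(Y)$. Therefore
\begin{equation}\label{eq:final}
C(X)\leq\mu\leq X,
\end{equation}
which gives 1. Finally, suppose that $(X_n)_{n<\omega}$ is a counterexample to $\NDS$. Then $X_0$ is infinite, and the sequence determines a strictly decreasing sequence in $C(X_0)$. By (\ref{eq:invariant}) for $X=X_0$, this yields a strictly increasing sequence of upward closed subsets of a well partial order, which is impossible. So 3 holds.
\end{proof}

\section{Models With and Without Stability}\label{sec:examples}

\subsection{Failures of Well-Ordered Choice or of Well-Foundedness}

By Theorem~\ref{thm:main}, Hume's Principle is unstable wherever $\ACWO$ fails. This includes every model with an infinite Dedekind-finite set. It also includes every model in which $\omega_1$ does not inject into the reals, since the reals map onto $\omega_1$ in $\ZF$. So the principle is unstable under the axiom of determinacy.

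Nor is $\ACWO$ sufficient. Howard and Tachtsis \cite{HT16} show that, if $\ZF$ is consistent, then so is $\ZF+\ACWO+\neg\NDS$. In that theory Hume's Principle is again unstable.

\subsection{A Model of the Partition Principle}

The preprint \cite{Ope26} shows that the Partition Principle does not imply $\AC$. What we need from it is not the Partition Principle itself, but the properties of the model from which that principle is derived there. These are summarized in its \S1.2.

\begin{thm}\label{thm:openai}
(\cite{Ope26}) If $\ZF$ is consistent, then so is $\ZF+\ACWO$ together with the existence of a non-well-orderable set $A$ such that:
\begin{enumerate}
\item[(a)] every nonempty set is a surjective image of $A\times\eta$ for some ordinal $\eta$;
\item[(b)] every non-well-orderable surjective image of $A$ is equinumerous with $A$.
\end{enumerate}
\end{thm}

Condition 4 is a short step from these properties, by the same slicing into ordinal-indexed pieces that is used in \cite{Ope26}.

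\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Work in the theory of Theorem~\ref{thm:openai}, in which $\AC$ fails. A nonempty subset of a surjective image of $A$ is itself a surjective image of $A$. If $A$ is a well-ordered union of subsets, then by $\ACWO$ one of them is not well-orderable, and by (b) it is a copy of $A$. So $A$ is prime.

Given a surjection $f:A\times\eta\to X$, partition $X$ into the sets $f[A\times\{\xi\}]\setminus f[A\times\xi]$ for $\xi<\eta$. By (b), each is well-orderable or a copy of $A$. So by (a) and $\ACWO$, every set is a well-ordered union of disjoint singletons and copies of $A$. In particular every prime is a singleton or a copy of $A$, and any infinite sequence of primes has two equinumerous terms. Thus condition 4 of Theorem~\ref{thm:main} holds, and with it condition~1.
\end{proof}

\section{Coarser and Finer Abstraction Principles}\label{sec:other}

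Let $E(X,Y)$ be a formula of pure second-order logic which defines an equivalence relation on $\Pow(M)$ for every $M$. The abstraction principle $A[E]$ results from replacing $\approx$ by $E$ in (\ref{eq:HP}). It is satisfiable on $M$ when $\Pow(M)/E\leq M$, and its stability is defined as in (\ref{eq:stable}).

Following Walsh and Ebels-Duggan, call $E$ \emph{bicardinality coarsening} if, on every domain $M$, it relates $X$ and $Y$ whenever $X\approx Y$ and $M\setminus X\approx M\setminus Y$. Equivalently, $E$ relates each concept to all its images under permutations of the domain. Using $\AC$, they show that the associated principles have standard models of every infinite cardinality (\cite{WE15} \S6). We can identify the strength of this result too.

\begin{cor}\label{cor:bicard}
($\ZF$) Hume's Principle is stable if and only if, for every bicardinality coarsening $E$, the principle $A[E]$ is satisfiable on every infinite set.
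\end{cor}
\begin{proof}
Equinumerosity is bicardinality coarsening, which gives one direction. For the other, let $M$ be infinite, with largest aleph $\mu$. The set $\Pow(M)/E$ is a surjective image of a subset of $C(M)\times C(M)$, which injects into $\mu$ by (\ref{eq:final}). Hence $\Pow(M)/E\leq\mu\leq M$.
\end{proof}

So the stability of Hume's Principle already secures that of this whole class, and by Theorem~\ref{thm:indep} it does so without implying $\AC$. By contrast, Tarski's argument \cite{Tar24} shows that even slightly more discriminating principles require all of $\AC$.

\begin{prop}\label{prop:finer}
($\ZF$) Suppose that on every infinite domain $E$ fails to relate some two sets of the same finite size $n\geq 2$. If $A[E]$ is stable, then $\AC$ holds.
\end{prop}
\begin{proof}
It suffices to well-order each $X$ which contains copies of $\omega$ and of a witness to stability. Let $\theta=\aleph(X)$ and $M=X\sqcup\theta$, and take $n$ as in the hypothesis for $M$. As $E$ is defined in pure second-order logic, it is preserved when a permutation of $M$ is applied to both arguments.

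Suppose that $E$ relates distinct $n$-element sets $F$ and $G$. Transposing a point of $G\setminus F$ with a point outside $F\cup G$ shows that $E$ relates $G$ to a set obtained from $G$ by replacing one element. By invariance it relates all such pairs, and by transitivity it relates all $n$-element sets, contrary to the choice of $n$. So $E$ is equality on the $n$-element sets, and these inject into $M$.

Composing with $(x,\xi)\mapsto\{x,n+\xi\}\cup\{k:k<n-2\}$ gives an injection $X\times\theta\to X\sqcup\theta$. The image of each $\{x\}\times\theta$ must meet $\theta$. Sending $x$ to the least member of $\theta$ in that image injects $X$ into $\theta$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The assumption needed for the stability of Hume's Principle is exactly $\ACWO+\NDS$, which lies strictly between $\ACWO$ and $\AC$. This sharpens the worry of Roberts and Shapiro, since it commits the defender of stability to a detailed account of all cardinalities, including those far below the threshold $Z$. It also sets a limit to that worry, since there is no commitment to the well-ordering theorem so long as attention is confined to the principles of Corollary~\ref{cor:bicard}.

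Two limitations should be noted. Our results concern standard models in a set-theoretic metatheory, and they say nothing about deductive conservativeness. They are also global, and do not characterize the individual sets $M$ for which $C(M)\leq M$ when stability fails. Finally, the example in \S\ref{sec:examples} has just two prime cardinalities, whereas Theorem~\ref{thm:main} leaves room for many more. In that example every surjective image of a set injects into it, and we have not determined whether this is essential.

\begin{Q}
Does the stability of Hume's Principle imply the Partition Principle over $\ZF$?
\end{Q}

\end{document}
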